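\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}

\begin{document}

\baselineskip=16pt

\title{Subspace codes from a chain ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20; Secondary 05B25, 94B65}}

\begin{abstract}
For every prime power $q$ we construct a set of planes of $\PG(8,q)$, no two through a common line, which shows that $\cA_q(9,4;3)\ge q^{12}+q^{10}+q^9+2q^6+q^5+q^4+1$. This exceeds the previous lower bound, which is $q^{12}+2q^8+O(q^7)$, for all $q\ge 3$, and its three leading terms are those of the packing bound. We deduce that $\cA_q(n,4;3)=q^{2n-6}+q^{2n-8}+q^{2n-9}+O(q^{2n-10})$ for $n=9$ and for all $n\ge 12$.
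\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $V$ be a vector space of dimension $n$ over $\GF(q)$. The {\em subspace distance} between two subspaces $W,W'$ of $V$ is $\dim(W+W')-\dim(W\cap W')$. Codes for this metric were put forward in \cite{KK} as a means of correcting errors in random network coding. A {\em constant--dimension code} is one whose words all have the same dimension $k$, and $\cA_q(n,d;k)$ stands for the largest size of such a code with minimum distance at least $d$. The known bounds are collected in \cite{tables,survey}.

We are concerned with $k=3$ and $d=4$. Geometrically, a code is then a set of planes of $\PG(n-1,q)$ such that no line lies in two of them. Counting lines gives the {\em packing bound}
\begin{equation}\label{packing}
\cA_q(n,4;3)\le \frac{(q^n-1)(q^{n-1}-1)}{(q^3-1)(q^2-1)},
\end{equation}
and a code attaining it is a $q$--analogue of a Steiner triple system. For $n=9$ the bound reads
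\begin{equation}\label{upper}
\cA_q(9,4;3)\le q^{12}+q^{10}+q^9+q^8+q^7+2q^6+q^5+q^4+q^3+q^2+1 .
\end{equation}
In the other direction, a lifted maximum rank distance (MRD) code \cite{SKK} supplies $q^{12}$ planes. Cossidente, Marino and Pavese \cite{CMP} obtained $q^{12}+2q^8+2q^7+q^6+q^5+q^4+1$ planes, and Kurz \cite{Kurz} sharpened their construction to
\begin{equation}\label{kurz}
\cA_q(9,4;3)\ge q^{12}+2q^8+2q^7+q^6+2q^5+2q^4-2q^2-2q+1 .
\end{equation}
These results leave the order of $\cA_q(9,4;3)-q^{12}$ undetermined between $q^8$ and $q^{10}$.

In this paper we show that the terms $q^{10}$ and $q^9$ of \eqref{upper} are both attained. Section~\ref{sec:prelim} describes a model of $\PG(8,q)$ based on a non--commutative chain ring. In Section~\ref{sec:main} we prove our main result, Theorem~\ref{main}:
$$
\cA_q(9,4;3)\ge q^{12}+q^{10}+q^9+2q^6+q^5+q^4+1 .
$$
As far as we know this is a new record for every $q\ge 3$. For $q=2$ the computer--generated code of \cite{BOW} is still larger. In Section~\ref{sec:higher} the result is carried over to all $n\ge 12$.

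Our strategy is to delete some planes from a lifted MRD code and to regroup their lines into a larger number of new planes. This is the {\em expurgation--augmentation} method, introduced by Honold, Kiermaier and Kurz \cite{HKK} and developed in \cite{HK,AHL}, where it is applied to Gabidulin codes. Building codes from orbits of a prescribed group is also a standard technique, see \cite{KoKu,BOW}. The new ingredient is the choice of the MRD code and of the group. We use a non--linear MRD code on which the units of the ring act in such a way that each orbit of planes covers exactly one orbit of lines. An orbit of lines can therefore be freed without wasting any other line.

Throughout, dimensions are vector space dimensions, so that points, lines and planes have dimension $1$, $2$ and $3$. Two subspaces are {\em disjoint} if they have no common point. From now on a {\em code} is a set of planes no two of which share a line.

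\section{Preliminaries}\label{sec:prelim}

Put $F=\GF(q)$, $K=\GF(q^3)$ and $\theta=q^2+q+1$. Subspaces and spans are taken over $F$ unless otherwise stated. The following facts are well known.

\begin{lemma}\label{basic}
Let $Z$ be a $2$--dimensional subspace of $K$.
\begin{itemize}
\item[1)] Every $F$--linear map $Z\to K$ has the form $x\mapsto \alpha x+\beta x^q$ for a unique pair $(\alpha,\beta)\in K^2$.
\item[2)] If $k\in K^*$ and $Zk=Z$, then $k\in F$. Hence $K^*$ is transitive on the $\theta$ lines of the plane $K$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1)} A non--zero polynomial $\alpha X+\beta X^q$ has at most $q$ roots. So the $q^6$ pairs induce distinct maps on $Z$, and there are exactly $q^6$ linear maps $Z\to K$.

{\em 2)} If $k\notin F$, then $Z$ would be a vector space over $F[k]=K$, which is impossible.
\end{proof}

In particular, the $q^6$ planes $\{(x,\alpha x+\beta x^q) : x\in K\}$ of $K\times K$ form a code, and they are all disjoint from $\{0\}\times K$. This is the lifted {\em Gabidulin code} \cite{Delsarte,Gabidulin,SKK}.

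Let $R$ be the quotient of the skew polynomial ring over $K$, twisted by $x\mapsto x^q$, by the cube of the indeterminate. That is,
$$
R=\{x+yt+zt^2 : x,y,z\in K\},\qquad tx=x^qt \ \ (x\in K),\qquad t^3=0 .
$$
Then $R$ is an associative $F$--algebra of dimension $9$, and we identify $\PG(8,q)$ with $\PG(R)$. The subspaces
$$
J=Kt+Kt^2,\qquad J^2=Kt^2
$$
are two--sided ideals of dimension $6$ and $3$, and $J^3=0$. The group of units is $R^*=R\setminus J$. It contains the subgroup $U=1+J$ of order $q^6$, and every unit can be written as $kv$ with $k\in K^*$ and $v\in U$.

Right multiplication by a unit $r$ is an $F$--linear bijection of $R$ that fixes $J$ and $J^2$. It induces the identity on $\PG(R)$ precisely when $r\in F^*$. The right multiplications therefore induce a group of projectivities
$$
G\cong R^*/F^*,\qquad |G|=q^6\theta .
$$
We shall also regard $R$ as a $3$--dimensional {\em left} vector space over $K$. By associativity, right multiplications are $K$--linear for this structure.

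\section{On planes of $\PG(8,q)$ no two of which share a line}\label{sec:main}

We first describe three $G$--invariant families of planes, whose members are disjoint from $J$, meet $J$ in a point, and meet $J$ in a line, respectively. The code is then selected from these families and completed with planes inside $J$.

\subsection{The geometric setting}

We begin with the planes $uKv=\{uxv : x\in K\}$, where $u,v\in U$. If $u=1+at+bt^2$ and $v=1+ct+dt^2$, then
\begin{equation}\label{uxv}
uxv=x+(cx+ax^q)\,t+(dx+ac^qx^q+bx^{q^2})\,t^2 .
\end{equation}
These planes are disjoint from $J$. The next lemma says that they form a lifted MRD code.

\begin{lemma}\label{mrd}
Every line disjoint from $J$ is contained in $uKv$ for exactly one pair $(u,v)\in U\times U$.
\end{lemma}
\begin{proof}
Such a line has the form $\ell=\{x+f(x)t+g(x)t^2 : x\in Z\}$, where $Z$ is a $2$--dimensional subspace of $K$ and $f,g:Z\to K$ are $F$--linear. By \eqref{uxv}, we have $\ell\subset uKv$ if and only if
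$$
f(x)=cx+ax^q\qquad\mbox{and}\qquad \bigl(g(x)-ac^qx^q\bigr)^q=b^qx+d^qx^q
$$
for all $x\in Z$. By Lemma~\ref{basic} the first condition holds for a unique pair $(a,c)$, and then the second holds for a unique pair $(b,d)$.
\end{proof}

For $u\in U$, let $\cL_u$ be the set of lines contained in one of the $q^6$ planes $uKv$, $v\in U$.

\begin{lemma}\label{orbits}
The $q^6$ sets $\cL_u$ are the orbits of $G$ on the lines disjoint from $J$. Each of them has size $q^6\theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{mrd} these sets partition the lines disjoint from $J$ and have the stated size. Let $v\in U$ and $r\in R^*$, and write $vr=kv'$ with $k\in K^*$ and $v'\in U$. Then $(uKv)r=uKv'$, so $\cL_u$ is $G$--invariant. Now fix a line $Z$ of $K$. By Lemma~\ref{basic}, every line of $uKv$ equals $(uZ)kv$ for some $k\in K^*$. Hence $\cL_u$ is the orbit of $uZ$.
\end{proof}

We turn to planes meeting $J$ in a point. Fix once and for all a $2$--dimensional subspace $Z_0$ of $K$, let $H=K+Kt$, and consider the following $q^3$ planes of $H$:
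$$
B_0=Z_0+Ft,\qquad\qquad B_\rho=\{\rho(y^q-y)+yt : y\in K\},\quad \rho\in K^* .
$$
Each of them meets $J$ exactly in the point $Ft$.

\begin{lemma}\label{H}
If $r\in R^*\setminus K$, then $H\cap Hr=Kh$ for some $h\ne 0$.
\end{lemma}
\begin{proof}
Both $H$ and $Hr$ are $2$--dimensional $K$--subspaces of the $3$--dimensional left $K$--space $R$, so it suffices to show that they are distinct. Let $r=x+yt+zt^2$. If $Hr=H$, then $H$ contains $r$ and $tr=x^qt+y^qt^2$. This gives $z=y=0$, that is, $r\in K$.
\end{proof}

\begin{lemma}\label{scattered}
Let $\rho\in K$ and $h\in R$. If a line $\ell$ is contained in $B_\rho\cap Kh$, then $\rho=0$ and $\ell=Z_0$.
\end{lemma}
\begin{proof}
Suppose that $\rho\ne0$. Then $\ell$ is spanned by vectors $\rho(y_i^q-y_i)+y_it$, $i=1,2$, with $y_1,y_2$ independent over $F$. These two vectors are proportional over $K$, whence $\rho(y_1^{q-1}-1)=\rho(y_2^{q-1}-1)$. Thus $y_1/y_2\in F$, a contradiction.

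So $\rho=0$. The lines $\ell$ and $Z_0$ of the plane $B_0$ have a non--zero vector $x\in K$ in common. Hence $Kh=Kx=K$ and $\ell\subseteq B_0\cap K=Z_0$.
\end{proof}

\begin{prop}\label{base}
Let $\rho,\rho'\in K$ and $r\in R^*$. If $B_\rho$ and $B_{\rho'}r$ share a line, then $\rho=\rho'$ and $r\in F^*$.
\end{prop}
\begin{proof}
Let $\ell$ be a common line and suppose first that $r\notin K$. By Lemma~\ref{H}, $\ell\subset Kh$ for some $h$. Then $\ell\subseteq B_\rho\cap Kh$ and $\ell r^{-1}\subseteq B_{\rho'}\cap Khr^{-1}$, so Lemma~\ref{scattered} gives $\ell=\ell r^{-1}=Z_0$. For a non--zero $x\in Z_0$ we get $xr\in K$ and hence $r\in K$, a contradiction.

Therefore $r=k\in K^*$. From $(x+yt)k=xk+yk^qt$ we obtain
$$
B_0k=Z_0k+Fk^qt,\qquad B_{\rho'}k=\{\rho'(k^{1-q^2}y^q-k^{1-q}y)+yt : y\in K\}\quad(\rho'\ne0).
$$
There are three cases.

Assume that exactly one of $\rho,\rho'$ is zero. Then one of the two planes is disjoint from $K$. The other meets $K$ in a line, so that each of its lines meets $K$. Hence this case cannot occur.

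Assume that $\rho=\rho'=0$. If $k\notin F$, then $Z_0k\ne Z_0$ by Lemma~\ref{basic}, and
$$
B_0\cap B_0k=(Z_0\cap Z_0k)+(F\cap Fk^q)t=Z_0\cap Z_0k
$$
is only a point. Hence $k\in F$.

Assume that $\rho\rho'\ne0$. The coefficients of $t$ in the vectors of $\ell$ form a $2$--dimensional subspace of $K$, on which $\rho(y^q-y)=\rho'(k^{1-q^2}y^q-k^{1-q}y)$. By Lemma~\ref{basic}, $\rho=\rho'k^{1-q^2}=\rho'k^{1-q}$. Thus $k^{q^2}=k^q$, so $k\in F$, and then $\rho=\rho'$.
\end{proof}

\begin{cons}\label{c1}
Let $\cB=\{B_\rho r : \rho\in K,\ r\in R^*\}$. Let $U_0$ be the set of those $u\in U$ for which no line of $\cL_u$ lies in a plane of $\cB$, and let $\cE=\{uKv : u\in U_0,\ v\in U\}$.
\end{cons}

\begin{theorem}\label{invariant}
The set $\cB\cup\cE$ is a $G$--invariant code of size $q^{12}+q^{10}+q^9$.
\end{theorem}
\begin{proof}
If $B_\rho r$ and $B_{\rho'}r'$ share a line, then so do $B_\rho$ and $B_{\rho'}r'r^{-1}$. By Proposition~\ref{base}, $\rho=\rho'$ and $r'\in F^*r$. Hence $\cB$ is a code consisting of $q^3$ regular $G$--orbits, and
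$$
|\cB|=q^9\theta=q^{11}+q^{10}+q^9 .
$$
Each plane of $\cB$ meets $J$ in exactly one point, so exactly $q^2$ of its lines are disjoint from $J$. Altogether the planes of $\cB$ contain $q^{11}\theta$ lines disjoint from $J$. These lines form a $G$--invariant set, which by Lemma~\ref{orbits} is the union of exactly $q^5$ of the sets $\cL_u$. It follows that $|U_0|=q^6-q^5$.

By Lemma~\ref{mrd}, $\cE$ is a code of size $q^6|U_0|=q^{12}-q^{11}$, and it is $G$--invariant by the proof of Lemma~\ref{orbits}. By the definition of $U_0$, no plane of $\cE$ shares a line with a plane of $\cB$.
\end{proof}

No line of $J$ has been used so far, and this leaves room for a third family. Let $X\subset K$ be a set of representatives of the $q^2$ points of the plane $K$ that are not on the line $Z_0$. For $x\in X$ put $n_x=x^{-q}t$. We have $n_x^2=x^{-q-q^2}t^2$, $n_x^3=0$ and $x^{1+q+q^2}\in F^*$. So the plane
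$$
N_x=\langle 1,\ n_x,\ n_x^2\rangle=\langle 1,\ x^{-q}t,\ xt^2\rangle
$$
is a subring of $R$, and $N_x\cap N_{x'}=F$ for distinct $x,x'\in X$. Since $N_x$ is a subring, $N_xm=N_x$ for every $m\in N_x\cap R^*$. Consequently, for $r\in R^*$,
\begin{equation}\label{shift}
N_xr=N_xs\qquad\mbox{for every } s\in N_xr\setminus J .
\end{equation}
Let $\cN^*=\{N_xr : x\in X,\ r\in R^*\}$.

\begin{lemma}\label{third}
\begin{itemize}
\item[1)] Every plane of $\cN^*$ meets $J$ in a line having exactly one point in $J^2$. The number of lines arising in this way is $q^4\theta$.
\item[2)] A line common to two distinct planes of $\cN^*$ is contained in $J$.
\item[3)] No plane of $\cN^*$ shares a line with a plane of $\cB$.
\end{itemize}
\end{lemma}
\begin{proof}
{\em 1)} We have $N_xr\cap J=\langle j,n_xj\rangle=N_xj$, where $j=n_xr$. As $r$ runs over $R^*$, the vector $j$ runs over $J\setminus J^2$. If $j=yt+zt^2$ with $y\neq 0$, then $n_xj=x^{-q}y^qt^2$, so $N_xj$ is a line and
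\begin{equation}\label{pt}
N_xj\cap J^2=Fx^{-q}y^qt^2 .
\end{equation}
Each of the $q^2-q$ vectors $j'\in N_xj\setminus J^2$ has the form $mj$ with $m\in N_x\cap R^*$, and hence satisfies $N_xj'=N_xj$. Moreover, by \eqref{pt}, the line and the vector $j'$ together determine $x\in X$. Thus the map $(x,j)\mapsto N_xj$ on $X\times(J\setminus J^2)$ is $(q^2-q)$--to--one, and its image has size $q^2(q^6-q^3)/(q^2-q)=q^4\theta$.

{\em 2)} Suppose that two distinct planes of $\cN^*$ have a common vector $s\notin J$. By \eqref{shift} they are $N_xs$ and $N_{x'}s$, with $x\ne x'$. Hence they meet only in the point $Fs$.

{\em 3)} Both families are $G$--invariant, so it is enough to exclude a line $\ell$ common to $N_xr$ and $B_\rho$. Such a line meets the line $N_xr\cap J$. As $B_\rho\cap J=Ft$, it follows that $\ell=\langle t,s\rangle$, where $s=w+yt\in B_\rho$ and $w\in K^*$. By \eqref{shift} we have $t\in N_xs\cap J$, so there are $\lambda,\mu\in F$ with
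$$
t=(\lambda x^{-q}t+\mu xt^2)(w+yt)=\lambda x^{-q}w^q\,t+(\lambda x^{-q}y^q+\mu xw^{q^2})\,t^2 .
$$
The coefficient of $t$ gives $\lambda\ne0$ and $x=\lambda w$. The coefficient of $t^2$ then gives $y^q=-\mu\lambda^{-2}x^{1+q+q^2}$, so that $y\in F$. If $\rho\ne0$, then $w=\rho(y^q-y)=0$, a contradiction. If $\rho=0$, then $w\in Z_0$ and hence $x\in Z_0$, contrary to the choice of $X$.
\end{proof}

\begin{cons}\label{c2}
For each of the $q^4\theta$ lines in part {\em 1)} of Lemma~\ref{third}, choose one plane of $\cN^*$ meeting $J$ in that line. Let $\cN$ be the set of chosen planes.
\end{cons}

\begin{cons}\label{c3}
Let $\cT$ consist of the plane $J^2$ and the $q^6$ planes
$$
\{yt+(\alpha y+\beta y^q)t^2 : y\in K\},\qquad \alpha,\beta\in K .
$$
The latter form a lifted Gabidulin code in $J$ and are disjoint from $J^2$. So $\cT$ is a code of size $q^6+1$.
\end{cons}

\subsection{A new lower bound on $\cA_q(9,4;3)$}

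The codes of \cite{CMP} and \cite{Kurz} refine the linkage construction \cite{GT}. They are assembled from codes in $\PG(5,q)$, starting with those of size $q^6+2q^2+2q+1$ found in \cite{HKK,CP}; see also \cite{CKMP}. To our knowledge, \eqref{kurz} has remained the best lower bound for $q\ge3$. For $q=2$, Braun, \"Osterg{\aa}rd and Wassermann \cite{BOW} found a code of size $5986$ by computer.

Etzion and Silberstein \cite{ES} showed that a code in $\PG(8,q)$ containing a whole lifted MRD code has only $q^{12}+O(q^8)$ planes. Some expurgation, as in Construction~\ref{c1}, is therefore unavoidable. The idea of adding planes that meet the distinguished subspace in distinct lines, used in Construction~\ref{c2}, also appears in \cite{ES}.

\begin{theorem}\label{main}
For every prime power $q$, the space $\PG(8,q)$ contains
$$
M(q)=q^{12}+q^{10}+q^9+2q^6+q^5+q^4+1
$$
planes any two of which have at most one point in common.
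\end{theorem}
\begin{proof}
Let $\cC=\cB\cup\cE\cup\cN\cup\cT$. We know that $\cB\cup\cE$ and $\cT$ are codes. Distinct planes of $\cN$ meet $J$ in distinct lines, so $\cN$ is a code by part {\em 2)} of Lemma~\ref{third}. It remains to compare planes from different parts.

A plane of $\cE$ is disjoint from $J$, whereas every line in a plane of $\cN\cup\cT$ meets $J$. A plane of $\cB$ contains no line of $J$, so it shares no line with a plane of $\cT$. It shares no line with a plane of $\cN$ by part {\em 3)} of Lemma~\ref{third}. Finally, the only line of $J$ in a plane of $\cN$ has exactly one point in $J^2$, whereas a line in a plane of $\cT$ is either disjoint from $J^2$ or contained in it.

Hence $\cC$ is a code, and
$$
|\cC|=(q^{12}+q^{10}+q^9)+q^4\theta+(q^6+1)=M(q) .
$$
\end{proof}

Comparison with \eqref{upper} gives the following.

\begin{cor}
$M(q)\le\cA_q(9,4;3)\le M(q)+q^8+q^7+q^3+q^2$. In particular,
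$$
\cA_q(9,4;3)=q^{12}+q^{10}+q^9+O(q^8).
$$
\end{cor}

\begin{remark}
The number $M(q)$ exceeds the right hand side of \eqref{kurz} by
$$
q^7(q+1)(q^2-2)+q^4(q^2-q-1)+2q(q+1),
$$
which is positive for every $q$. The smallest cases are listed below. For $q=2$ our code is larger than those of \cite{CMP,Kurz} but smaller than that of \cite{BOW}.
\begin{center}
\begin{tabular}{c|rl|r|r}
$q$ & \multicolumn{2}{c|}{previous lower bound} & Theorem~\ref{main} & upper bound \eqref{upper}\\ \hline
$2$ & $5\,986$ & \cite{BOW} & $5\,809$ & $6\,205$\\
$3$ & $550\,291$ & \cite{Kurz} & $611\,956$ & $620\,740$\\
$4$ & $16\,947\,673$ & \cite{Kurz} & $18\,097\,409$ & $18\,179\,409$\\
$5$ & $245\,101\,191$ & \cite{Kurz} & $255\,894\,376$ & $256\,363\,276$
\end{tabular}
\end{center}
\end{remark}

\section{Codes in $\PG(n-1,q)$, $n\ge 12$}\label{sec:higher}

For fixed $q$, the bound \eqref{packing} is asymptotically sharp as $n\to\infty$ \cite{BE}. It is even attained when $n$ satisfies the divisibility conditions and is large enough in terms of $q$ \cite{KSS}, and also for $(q,n)=(2,13)$ \cite{BEOVW}. Combining Theorem~\ref{main} with the lifting step of the linkage construction \cite{GT}, which we recall in the proof, gives an estimate that is uniform in both $q$ and $n$.

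\begin{theorem}\label{higher}
Let $n=9$ or $n\ge12$. Then, for every prime power $q$,
$$
\cA_q(n,4;3)\ \ge\ q^{2(n-9)}M(q)\ >\ \left(1-\frac1{q^4}-\frac1{q^5}\right)\frac{(q^n-1)(q^{n-1}-1)}{(q^3-1)(q^2-1)} .
$$
Moreover, $\cA_q(n,4;3)=q^{2n-6}+q^{2n-8}+q^{2n-9}+O(q^{2n-10})$, with an absolute implied constant.
\end{theorem}
\begin{proof}
For $n=9$ the first inequality is Theorem~\ref{main}. Let $n\ge12$ and $L=\GF(q^{n-9})$. For each plane $E$ of the code $\cC$ choose an injective $F$--linear map $\iota_E:E\to L$, and consider the planes
$$
\{(e,\ \alpha\,\iota_E(e)+\beta\,\iota_E(e)^q) : e\in E\},\qquad E\in\cC,\quad \alpha,\beta\in L,
$$
of $R\times L$. A line in one of these planes projects onto a line of $R$, which determines $E$. It then determines $(\alpha,\beta)$, because a non--zero polynomial of degree at most $q$ cannot have $q^2$ roots. So we obtain a code of size $q^{2(n-9)}M(q)$.

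Put $D=(1-q^{-2})(1-q^{-3})$, so that $D>1/2$. The right hand side of \eqref{packing} is less than $q^{2n-6}/D$. On the other hand,
\begin{align*}
q^{-12}M(q)\,D&>(1+q^{-2}+q^{-3})D+2q^{-6}D\\
&=1-q^{-4}-q^{-5}+(2D-1)q^{-6}+q^{-7}+q^{-8}>1-q^{-4}-q^{-5},
\end{align*}
which proves the second inequality. The last assertion holds because both $q^{-12}M(q)$ and $1/D$ equal $1+q^{-2}+q^{-3}+O(q^{-4})$.
\end{proof}

\begin{remark}
The method does not cover $n\in\{7,8,10,11\}$. We also do not know whether the term $q^8$ of \eqref{upper} can be attained, and the existence of a $q$--analogue of a Steiner triple system in $\PG(8,q)$ remains undecided.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL} J. Ai, T. Honold, H. Liu, The expurgation--augmentation method for constructing good plane subspace codes, arXiv:1601.01502.

\bibitem{BE} S.R. Blackburn, T. Etzion, The asymptotic behavior of Grassmannian codes, {\em IEEE Trans. Inform. Theory} 58 (2012), 6605--6609.

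\bibitem{BEOVW} M. Braun, T. Etzion, P.R.J. \"Osterg{\aa}rd, A. Vardy, A. Wassermann, Existence of $q$--analogs of Steiner systems, {\em Forum Math. Pi} 4 (2016), e7.

\bibitem{BOW} M. Braun, P.R.J. \"Osterg{\aa}rd, A. Wassermann, New lower bounds on binary constant--dimension error--correcting subspace codes, {\em Exp. Math.} 27 (2018), 179--183.

\bibitem{CKMP} A. Cossidente, S. Kurz, G. Marino, F. Pavese, Combining subspace codes, arXiv:1911.03387.

\bibitem{CMP} A. Cossidente, G. Marino, F. Pavese, Subspace code constructions, arXiv:1905.11021.

\bibitem{CP} A. Cossidente, F. Pavese, On subspace codes, {\em Des. Codes Cryptogr.} 78 (2016), 527--531.

\bibitem{Delsarte} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, {\em J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{ES} T. Etzion, N. Silberstein, Codes and designs related to lifted MRD codes, {\em IEEE Trans. Inform. Theory} 59 (2013), 1004--1017.

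\bibitem{Gabidulin} E.M. Gabidulin, Theory of codes with maximum rank distance, {\em Problems Inform. Transmission} 21 (1985), 1--12.

\bibitem{GT} H. Gluesing--Luerssen, C. Troha, Construction of subspace codes through linkage, {\em Adv. Math. Commun.} 10 (2016), 525--540.

\bibitem{tables} D. Heinlein, M. Kiermaier, S. Kurz, A. Wassermann, Tables of subspace codes, arXiv:1601.02864.

\bibitem{HK} T. Honold, M. Kiermaier, On putative $q$--analogues of the Fano plane and related combinatorial structures, arXiv:1504.06688.

\bibitem{HKK} T. Honold, M. Kiermaier, S. Kurz, Optimal binary subspace codes of length 6, constant dimension 3 and minimum distance 4, arXiv:1311.0464.

\bibitem{KSS} P. Keevash, A. Sah, M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{KoKu} A. Kohnert, S. Kurz, Construction of large constant dimension codes with a prescribed minimum distance, {\em Lecture Notes in Comput. Sci.} 5393 (2008), 31--42.

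\bibitem{KK} R. K\"otter, F.R. Kschischang, Coding for errors and erasures in random network coding, {\em IEEE Trans. Inform. Theory} 54 (2008), 3579--3591.

\bibitem{Kurz} S. Kurz, Subspaces intersecting in at most a point, arXiv:1907.02728.

\bibitem{survey} S. Kurz, Constructions and bounds for subspace codes, arXiv:2112.11766.

\bibitem{SKK} D. Silva, F.R. Kschischang, R. K\"otter, A rank--metric approach to error control in random network coding, {\em IEEE Trans. Inform. Theory} 54 (2008), 3951--3967.

\end{thebibliography}

\end{document}
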